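\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\i{{\rm i}}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{The Burnett expansion of the Lorentz gas converges\\ only for periodic scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dettmann proved that all Burnett coefficients of the periodic Lorentz gas with
finite horizon exist, and conjectured that the series formed from them
converges. Here we consider all stationary ergodic arrangements of dispersing
scatterers in the plane with finite horizon. We show that the correlation
functions have a diffusive pole given by a convergent Burnett expansion if and
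only if the arrangement is periodic. For independent scatterers, under an
explicit nondegeneracy condition, the obstruction appears at fourth order, as
mode coupling theory predicts: if the diffusion coefficient exists and is not
zero, then one of the series defining the next Burnett coefficient diverges.
\end{abstract}

\section{Introduction}
In a {\em Lorentz gas}~\cite{L} a particle moves with unit speed among fixed
convex scatterers and reflects elastically from them. Its density is expected to
obey the diffusion equation on large scales, and the {\em Burnett coefficients}
$D^{(m)}$ measure the corrections involving $m$ spatial derivatives. We work in
the plane and assume a finite horizon, but we do not assume periodicity.

For periodic scatterers, Chernov and Dettmann~\cite{CD} showed that $D^{(4)}$
exists. Dettmann~\cite{D} extended this to every order, and conjectured that the
resulting dispersion relation $s(k)$ converges near $k=0$. Spectral methods have
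since given analytic generating functions for the periodic planar
gas~\cite{RY,DZ11}, and expansions of every order in its limit
theorems~\cite{DNP,FP}. The conjecture is a routine consequence of those methods.

Without periodicity much less is known. Mode coupling theory predicts that frozen
disorder makes $D^{(4)}$ diverge in one and two dimensions~\cite{vB,EMDB}, and
simulations agree~\cite{HF}. Long time tails have been proved for stochastic
models on the line~\cite{vBS}. We know of no proof that the Burnett expansion
fails for a deterministic random Lorentz gas with finite horizon. For such gases
even recurrence is described as largely open in the recent paper~\cite{CL}.

Here we replace the sufficient condition of Ref.~\cite{D} by a necessary and
sufficient one. Theorem~\ref{th:main} says that a stationary ergodic gas has a
convergent Burnett expansion exactly when it is periodic. The necessity is the
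new part, and it requires no mixing or smallness of the disorder. For independent
scatterers we prove more. The density correlation by itself has no hydrodynamic
pole (Cor.~\ref{c:iid}), and the main theorem of Ref.~\cite{D} fails at fourth
order (Thm.~\ref{th:four}).

Section 2 defines the gases and the expansion. Section 3 proves the
characterisation, and Section 4 the divergence at fourth order. The final section
compares the results with the physical predictions and states what remains
unproved.

\section{Definitions}
A {\em table} $\omega$ is a family of open convex scatterers in $\R^2$ with
disjoint closures and $C^3$ boundaries. We assume that the curvature lies between
two positive constants and has bounded derivative, and that every free flight has
length between $T_->0$ and $T_+<\infty$. The constants are the same for all
tables considered. In particular a disc of radius $L$ meets at most $C(1+L)^2$
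scatterers. We write $\tau_x\omega=\omega-x$ for the translated table.

A {\em gas} is a probability measure $P$ on tables which is invariant and ergodic
under translations. It is {\em periodic} if it is carried by the translates of
one table which is invariant under a lattice of rank two.

The main random examples are those of Ref.~\cite{Le06}. Take a lattice with cells
of unit area, indexed by $j\in\mathbb{Z}^2$. Each cell has a label $\omega_j$
which specifies finitely many scatterers, positioned relative to the cell and
within a bounded distance of it. Every choice of labels is required to give a
table, and the whole table is shifted by a uniform random vector. The gas is {\em
independent} if the labels are independent and identically distributed. It is
{\em layered} if $\omega_j$ depends only on $j_1$, and these labels are
independent and identically distributed; this describes a random Lorentz tube. We
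call $j$, respectively $j_1$, the {\em site} of the cell.

A collision has coordinates $(r,\vartheta)$, namely arc length on the scatterer
and the angle of the outgoing velocity with the normal. The billiard map $\phi$
preserves $d\mu=\cos\vartheta\,dr\,d\vartheta$. Taking $\mu$ per unit area,
averaging over $P$ and normalising gives an invariant probability measure on
pairs (table, collision) modulo translations. Its averages are written
$\la\cdot\ra$. Let $T$ be the length of the next flight, $\Delta T=T-\la T\ra$,
and $S_nu=\sum_{j=0}^{n-1}u\circ\phi^j$. Let $y_j$ be the displacement after $j$
flights. For a periodic, independent or layered gas, $a$ is the lattice vector
from the cell of the current scatterer to that of the next, so that $S_ja-y_j$ is
bounded. Time reversal ${\cal T}(r,\vartheta)=(r,-\vartheta)$ conjugates $\phi$
to $\phi^{-1}$. It shows that $(S_nT,S_na)$ and $(S_nT,-S_na)$ have the same law.

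Following Ref.~\cite{D}, the Burnett coefficients are the coefficients of a
formal series
\begin{equation}\label{e:disp}
s[k]=\sum_{m\geq2}s_m(k),\qquad
s_m(k)=\i^m\sum_{\alpha_1\ldots\alpha_m}
D^{(m)}_{\alpha_1\ldots\alpha_m}k_{\alpha_1}\cdots k_{\alpha_m}.
\end{equation}
Put $F=S_n(\i k\cdot a-s[k]\Delta T)$ and expand $\ln\la e^F\ra$ in cumulants.
Let $q_{N,m}(k)$ be the part which has degree $N$ in $F$ and degree $m$ in $k$.
It involves $s_{m'}$ only for $m'<m$, and the coefficients are defined
recursively by
\begin{equation}\label{e:def}
s_m(k)=\lim_{n\to\infty}\frac1{n\la T\ra}\sum_{N=2}^mq_{N,m}(k).
\end{equation}
The main theorem of Ref.~\cite{D} is that each $q_{N,m}/n$ converges when the gas
is periodic.

Remark: Ref.~\cite{D} uses even $n$, which changes nothing below. It also prints
$+s[k]\Delta T$ in $F$. We use the sign given by Gaspard's equation~\cite{G},
from which the definition is derived. The convergence of (\ref{e:disp}), and
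Thm.~\ref{th:four}, hold with either sign.

The meaning of $s$ comes from continuous time, where no lattice is needed. Let
$\chi(\omega)=1$ if the origin is outside the scatterers and $\chi(\omega)=0$
otherwise, and let $p=\int\chi\,dP>0$. Choose $\omega$ with law $\chi P/p$, and
start the particle at the origin in a uniformly distributed direction. We write
$\E$ for the expectation, $X_t$ for the position, and
$\omega_t=\tau_{X_t}\omega$ for the table seen from the particle. Together with
the velocity, $\omega_t$ is a stationary process, the suspension of $\phi$ under
$T$. For a bounded real function $g$ of the table define
\begin{equation}
C_g(k,t)=\E\big[g(\omega)g(\omega_t)e^{\i k\cdot X_t}\big],\qquad
\hat C_g(k,\zeta)=\int_0^\infty e^{-\zeta t}C_g(k,t)\,dt .
\end{equation}
The density correlation $C_1$ is the intermediate scattering function.

We call $g$ {\em regular} if it depends only on the table within a bounded
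distance of the origin, and $x\mapsto g(\tau_x\omega)$ is Lipschitz uniformly in
$\omega$. Averaging bounded local functions over small translations shows that
regular functions span a dense subspace of $L^2(P)$.

The gas has a {\em convergent Burnett expansion} if there are $\delta>0$ and a
function $s$ with the following two properties. First, $s$ is holomorphic for
$k\in\mathbb{C}^2$, $|k|<\delta$, and $s(k)=-k\cdot Dk+O(|k|^3)$ with $D$
positive definite. Second, for every regular $g$,
\begin{equation}\label{e:pole}
\hat C_g(k,\zeta)=\frac{B_g(k,\zeta)}{\zeta-s(k)}\qquad
(k\in\R^2,\ |k|<\delta,\ 0<\zeta<\delta),
\end{equation}
where $B_g$ is holomorphic on $|k|,|\zeta|<\delta$. This expresses the statement
that long density waves relax as $\exp(s(k)t+\i k\cdot x)$. We always take
$\delta$ so small that $\Re s(k)<0$ for real $k$ with $0<|k|<\delta$. If
(\ref{e:pole}) is required only for $g=1$, we say that the density has a {\em
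hydrodynamic pole}.

Finally, the {\em spectral measure} $\sigma_f$ of $f\in L^2(P)$ is defined by
\[
\int (f\circ\tau_x)\bar f\,dP=\int e^{\i k\cdot x}\sigma_f(dk).
\]
Thus $\sigma_\chi$ is the diffraction measure of the free region. For a Schwartz
function $\xi$ we put $\hat\xi(k)=\int\xi(x)e^{\i k\cdot x}dx$ and
$\xi\star f=\int\xi(x)\,f\circ\tau_x\,dx$. Then
$\|\xi\star f\|_2^2=\int|\hat\xi|^2d\sigma_f$.

\section{Convergence of the expansion}
The main result is the following.

\begin{theorem}\label{th:main}
A gas has a convergent Burnett expansion if and only if it is periodic. In that
case the series (\ref{e:disp}) converges near $k=0$, and its sum is the pole
$s(k)$ in (\ref{e:pole}).
\end{theorem}

The proof has four steps. We first treat periodic gases by perturbing the
transfer operator. Next we use time reversal to show that a particle which
spreads no faster than diffusively meets only $o(n)$ scatterers in $n$
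collisions. Such a particle stays long enough in the region it has explored to
resolve the spatial structure of the table. The third step turns this into a
divergence of $\hat C_g$ at every wave vector present in the table. The last step
shows that a gas with no small nonzero wave vectors is periodic.

The first step is the standard Nagaev--Guivarc'h argument. It is based on the
following result.

\begin{theorem}\label{th:DZ}
(Demers and Zhang~\cite{DZ11,DZ14}) For a periodic table there is a Banach space
of distributions on the quotient collision space, containing the normalised
measure $\mu$, on which $h\mapsto h(1)$ is continuous and the following hold.

(i) The transfer operator $({\cal L}h)(u)=h(u\circ\phi)$ is bounded. It has the
simple eigenvalue $1$ with eigenvector $\mu$, and the rest of its spectrum lies
in a disc of radius less than $1$.

(ii) If $u$ is H\"older with exponent $1/2$ on each of the finitely many domains
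of continuity of $\phi^{-1}$, then multiplication by $u$ is bounded. Its norm is
at most a constant times the piecewise H\"older norm of $u$.
\end{theorem}

Let the gas be periodic. On each of these domains the starting point of a flight
is a H\"older function, with exponent $1/2$, of the collision which ends it. So
if $u$ is a piecewise Lipschitz function of the two end points of a flight, the
operator ${\cal L}_uh=(u\circ\phi^{-1}){\cal L}h$ is bounded. Moreover
\[
({\cal L}_{u_n}\cdots{\cal L}_{u_0}\mu)(1)
=\la u_0\,(u_1\circ\phi)\cdots(u_n\circ\phi^n)\ra .
\]
Put $\psi=\i k\cdot a-\zeta T$. The operator ${\cal L}_{e^\psi}$ is an entire
function of $(k,\zeta)$. On a neighbourhood of the origin in $\mathbb{C}^3$,
perturbation theory therefore gives
\begin{equation}\label{e:pert}
{\cal L}_{e^\psi}^n=\lambda^n\Pi+{\cal N}^n,\qquad\|{\cal N}^n\|\leq C\rho^n,
\qquad\rho<\min(1,\inf|\lambda|),
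\end{equation}
with $\lambda$, $\Pi$ and $\cal N$ holomorphic, $\lambda(0,0)=1$, and
$(\Pi\mu)(1)$ close to $1$. Hence $n^{-1}\ln\la e^{S_n\psi}\ra\to\ln\lambda$
uniformly, and the Taylor coefficients converge. In particular
\[
\ln\lambda=-\la T\ra\zeta-\tfrac12k\cdot\Sigma k
+O(|\zeta|^2+|\zeta||k|+|k|^3),
\]
where $\Sigma=\lim\la S_na\otimes S_na\ra/n$ is positive definite~\cite{BSC}. By
the implicit function theorem, $1-\lambda$ is the product of $\zeta-s(k)$ and a
nonvanishing holomorphic function. Here $s$ is holomorphic and has the required
form, with $D=\Sigma/(2\la T\ra)$.

Substituting the formal series $\zeta=s[k]$, we find that $n^{-1}\ln\la e^F\ra$
tends coefficientwise to $\ln\lambda(k,s[k])+\la T\ra s[k]$. So the equations
(\ref{e:def}) say that $\ln\lambda(k,s[k])=0$, and their solution is the Taylor
series of $s$. With the other sign in $F$ they say that
$\ln\lambda(k,-s)=2\la T\ra s$, which also has a holomorphic solution.

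To obtain (\ref{e:pole}), let $z(u)$ be the position a time $u$ after a
collision, relative to the cell of that collision. Put
\[
\alpha=\int_0^Tg(\tau_{z(u)}\omega)e^{\zeta u-\i k\cdot z(u)}du,\qquad
\beta=\int_0^Tg(\tau_{z(u)}\omega)e^{-\zeta u+\i k\cdot z(u)}du .
\]
For regular $g$ these are piecewise Lipschitz in the end points of the flight,
and entire in $(k,\zeta)$. Splitting $\hat C_g$ according to the number $n$ of
collisions before time $t$ gives
\[
\hat C_g=H_0+\frac1{\la T\ra}\sum_{n\geq1}
({\cal L}_\beta{\cal L}_{e^\psi}^{n-1}{\cal L}_{\alpha e^\psi}\mu)(1),
\]
where the collisionless term $H_0$ is entire. For real $k$ and $\zeta>0$ we have
$|\lambda|\leq e^{-\zeta T_-}<1$. By (\ref{e:pert}) the sum is then
$H_1/(1-\lambda)+H_2$, with $H_1$ and $H_2$ holomorphic on a neighbourhood that
does not depend on $g$. This proves Thm.~\ref{th:main} for periodic gases.

We now allow an arbitrary gas. The only hyperbolic theory we need is the
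following, which concerns a single table with its infinite measure $\mu$.

\begin{theorem}\label{th:Le}
(Lenci; Sections 3 and 4 of Ref.~\cite{Le03}, and Section 2 of Ref.~\cite{Le06}
for tables not assumed recurrent)

(i) Almost every collision $x$ has local stable and unstable manifolds $W^s(x)$
and $W^u(x)$, which are exchanged by $\cal T$. The stable ones are open arcs on
which $\vartheta$ is a strictly monotone function of $r$, always in the same
sense. Points of $W^s(x)$ hit the same scatterers as $x$ in the future, and
points of $W^u(x)$ do so in the past.

(ii) These foliations are absolutely continuous. That is, a null set meets almost
every $W^u$ in a set of zero length; and if $Z$ has zero length in such a $W^u$,
the points whose stable manifold meets $Z$ form a null set.

(iii) Let $A$ have full measure. Every collision outside a countable set has a
neighbourhood in which almost any two points are joined by a finite chain of
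stable and unstable manifolds of points of $A$.

(iv) Either almost every orbit returns to its initial scatterer, or almost every
orbit hits each scatterer only finitely often.
\end{theorem}

Let $R_n$ be the number of distinct scatterers hit at collisions $1,\ldots,n$. We
say that the gas is {\em at most diffusive} if
\begin{equation}\label{e:diff}
\sum_{j=1}^n\la|y_j|^2\ra=O(n^2).
\end{equation}
Conze~\cite{Co} and Schmidt~\cite{Sc} deduce recurrence from a central limit
theorem. We need it under the moment bound alone. We obtain it by intersecting
two independent paths, as one does for random walks.

\begin{lemma}\label{l:range}
If the gas is at most diffusive, then $\la R_n\ra=o(n)$.
\end{lemma}

Proof: Let $N\in\{1,2,\ldots,\infty\}$ be the number of collisions until the
current scatterer is next hit. Counting each scatterer at its last visit gives
$\la R_n\ra=\sum_{m=0}^{n-1}\la1_{N>m}\ra$. So it is enough to show that
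$N<\infty$ almost everywhere. Suppose not. Then the second alternative of
Thm.~\ref{th:Le}(iv) holds for a set of tables of positive probability. Almost
every table in this set has the following three properties.

(a) $\liminf R_n/n>0$ almost everywhere. Indeed
$R_n\geq\sum_{j=1}^n1_{N=\infty}\circ\phi^j$. Almost every orbit contains a point
with $N=\infty$, and the Birkhoff average of $1_{N=\infty}$ is positive on almost
every such orbit.

(b) Let $I_n$ be the number of scatterers hit both at collisions $1,\ldots,n$ and
at collisions $-n,\ldots,-1$. Then $I_n/n\to0$ almost everywhere. Indeed, if $-m$
is the last negative time at which such a scatterer is hit, then
$m\leq N\circ\phi^{-m}<\infty$. So for every $L$,
\[
I_n\leq L+\sum_{m=1}^n1_{L\leq N<\infty}\circ\phi^{-m},
\]
and the Birkhoff average of $1_{L\leq N<\infty}$ tends to zero as $L\to\infty$.

(c) Put $J_n=n^{-2}\sum_{j=1}^n|y_j|^2$. There is a scatterer $O_*$ for which the
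integral of $J_n$ over the collisions with $O_*$ is bounded along a subsequence.
This follows from (\ref{e:diff}) and Fatou's lemma, applied to the collisions in
a fixed disc large enough always to contain a scatterer.

Fix such a table, and let $\Gamma$ be the circle $\vartheta=0$ in the collision
space of $O_*$. The points whose stable or unstable manifold meets $\Gamma$ have
positive measure. Otherwise we could apply Thm.~\ref{th:Le}(iii) to their
complement, at a point of $\Gamma$. This would join points on opposite sides of
$\Gamma$ by a chain which avoids $\Gamma$, and that is impossible. Since $\cal T$
fixes $\Gamma$, the points whose stable manifold meets $\Gamma$ also have
positive measure.

We can therefore choose $\eta>0$ and a set $G$ of positive measure with the
following property. The stable manifolds of points of $G$ cross $\Gamma$ within a
common interval of length less than $\eta$, and extend at least $\eta$ in $r$ on
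both sides of the crossing. For $x,x'\in G$, monotonicity shows that $W^s(x)$
meets the mirror image ${\cal T}W^s(x')=W^u({\cal T}x')$ at exactly one point $z$
between the two crossings.

Choose $x$ and $x'$ independently, with law $\mu$ conditioned on $G$. By
Thm.~\ref{th:Le}(ii) the law of $z$ is absolutely continuous. The future of $z$
hits the same scatterers as the future of $x$. Its past hits the same scatterers
as the future of $x'$. Let $p_n(O)$ be the probability that $x$ hits the
scatterer $O$ at one of the collisions $1,\ldots,n$. By independence, (b) and
bounded convergence,
\begin{equation}\label{e:over}
\sum_Op_n(O)^2=\mbox{mean of }I_n(z)=o(n).
\end{equation}

On the other hand, by (a) there is $\epsilon>0$ such that $R_n(z)\geq2\epsilon n$
with probability at least $3/4$, for all large $n$. By (c) and absolute
continuity there is $K$ such that $J_n(z)\leq K$ with probability at least $3/4$
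along the subsequence. If $J_n\leq K$, at most $\epsilon n$ of the first $n$
collisions have $|y_j|^2>Kn/\epsilon$. So with probability at least $1/2$, the
orbit hits at least $\epsilon n$ distinct scatterers within distance
$\sqrt{Kn/\epsilon}$ of $O_*$. There are at most $C'n$ scatterers this close, and
the sum of $p_n$ over them is at least $\epsilon n/2$. The Cauchy--Schwarz
inequality now gives $\sum_Op_n(O)^2\geq\epsilon^2n/(4C')$ along the subsequence,
contradicting (\ref{e:over}).

\medskip
The third step is a lower bound on time correlations by their overlap with a
frozen field. It is in the spirit of Mazur's inequality~\cite{M}, with the field
restricted to the region that the particle has explored.

\begin{theorem}\label{th:tail}
Let $g$ be bounded and real, and let $U\subset\R^2$ be a bounded open set with
$\sigma_{g\chi}(U)>0$. There are $c,L>0$ such that for $0<\zeta<1$,
\begin{equation}\label{e:tail}
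\int_U\Re\hat C_g(k,\zeta)\,dk\geq\frac{cn}{\la R_n\ra},\qquad
n=\lceil L/(\zeta T_-)\rceil+1 .
\end{equation}
If the gas is at most diffusive, the integral tends to infinity as $\zeta\to0$.
\end{theorem}

Proof: Put $f=g\chi$. Choose a Schwartz function $\xi$, with $\hat\xi$ supported
in $U$ and $|\hat\xi|\leq1$, such that the bounded function $b=\xi\star f$ has
$\|b\|_2>0$. Consider the filtered occupation density
\[
u(x)=\int_0^\infty e^{-\zeta t}g(\omega_t)\,\xi(X_t-x)\,dt .
\]
Substitute $x=X_t-y$, and use first the stationarity of $\omega_t$ and then the
invariance of $P$. This gives the exact identity
\begin{equation}\label{e:exact}
\E\int u(x)\,\overline{b(\tau_x\omega)}\,dx
=\frac1{\zeta p}\iint\xi(y)f(\omega)\,\overline{b(\tau_{-y}\omega)}\,dy\,dP
=\frac{\|b\|_2^2}{\zeta p}.
\end{equation}

Next, $\int u(x)e^{-\i k\cdot x}dx=\hat\xi(k)m(k)$, where
$m(k)=\int_0^\infty e^{-\zeta t}g(\omega_t)e^{-\i k\cdot X_t}dt$. Expanding the
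square and using stationarity gives $\E|m(k)|^2=\zeta^{-1}\Re\hat C_g(k,\zeta)$.
In particular $\Re\hat C_g\geq0$. By Plancherel's theorem,
\begin{equation}\label{e:planch}
\E\int|u|^2dx\leq\frac1{4\pi^2\zeta}\int_U\Re\hat C_g(k,\zeta)\,dk .
\end{equation}

Let $V$ be the $L$-neighbourhood of the path $\{X_t:0\leq t\leq L/\zeta\}$. Then
\[
\int_{\R^2\setminus V}|u|\,dx\leq\frac{\|g\|_\infty}\zeta
\Big(\int_{|y|>L}|\xi|\,dy+e^{-L}\int|\xi|\,dy\Big).
\]
We can thus fix $L$, independently of $\zeta$, so that the complement of $V$
contributes at most half of (\ref{e:exact}) in absolute value. Applying the
Cauchy--Schwarz inequality on $V$ gives
\begin{equation}\label{e:CS}
\frac{\|b\|_2^2}{2\zeta p}\leq\|b\|_\infty\,(\E|V|)^{1/2}
\Big(\E\int|u|^2dx\Big)^{1/2}.
\end{equation}
Up to time $L/\zeta$ the path stays within a bounded distance of the scatterers
hit at collisions $1,\ldots,n$. The collision preceding time zero has density at
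most $T_+/\la T\ra$ with respect to the invariant measure. So
$\E|V|\leq C_L\la R_n\ra$. Since $n$ is comparable to $1/\zeta$,
Eqs.~(\ref{e:planch}) and (\ref{e:CS}) give (\ref{e:tail}). The last assertion
follows from Lemma~\ref{l:range}.

\medskip
We now conclude the proof of Thm.~\ref{th:main}. Suppose that the density has a
hydrodynamic pole. Taking the Laplacian of (\ref{e:pole}) at $k=0$ gives
$\int_0^\infty e^{-\zeta t}\E|X_t|^2dt=O(\zeta^{-2})$, and hence
$\int_0^t\E|X_u|^2du=O(t^2)$. Flights last between $T_-$ and $T_+$, so this
implies (\ref{e:diff}).

If (\ref{e:pole}) also holds for $g$, then $\hat C_g$ stays bounded as
$\zeta\to0$, uniformly on compact subsets of $U_\delta=\{0<|k|<\delta\}$.
Theorem~\ref{th:tail} therefore forces
\begin{equation}\label{e:gap}
\sigma_{g\chi}(U_\delta)=0 .
\end{equation}

Suppose that this holds for every regular $g$. The functions $f$ with
$\sigma_f(U_\delta)=0$ form a closed translation invariant subspace of $L^2(P)$.
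By density it contains every function supported on $\{\chi=1\}$. Countably many
translates of that set cover all tables, so the subspace is the whole of
$L^2(P)$.

Take $f=\xi\star f_0$, with $f_0$ bounded and $\hat\xi$ supported in a ball of
radius less than $\delta/2$. Such functions span a dense subspace, by a partition
of unity in $k$. For each $\omega$, the bounded function
$x\mapsto f(\tau_x\omega)$ has its Fourier transform supported in one fixed ball
of that radius. It follows that for any $y$ the product $(f\circ\tau_y)\bar f$
has spectral measure carried by $|k|<\delta$, and hence by $k=0$. By ergodicity
the product is constant. The case $y=0$ shows that $|f|$ is constant. If $f\neq0$
we then have $f\circ\tau_y=e^{\i\kappa\cdot y}f$ for some $\kappa\in\R^2$.

Thus $L^2(P)$ is spanned by eigenfunctions of the translations. Their wave
vectors $\kappa$ form a group which avoids $U_\delta$, and which is therefore
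discrete. So there is a lattice of rank two whose elements $y$ satisfy
$e^{\i\kappa\cdot y}=1$ for all these $\kappa$. This lattice acts trivially on
$L^2(P)$, so it fixes almost every table. The translations then act through a
compact torus, and an ergodic action of a compact group is carried by a single
orbit. The gas is periodic, and the proof of Thm.~\ref{th:main} is complete.

\medskip
Equation~(\ref{e:gap}) with $g=1$ needs only the pole of the density. For
independent scatterers this already gives a contradiction.

\begin{corollary}\label{c:iid}
Consider an independent gas in which the scatterers of a cell are not almost
surely the same. Then the density has no hydrodynamic pole. If the gas is at most
diffusive, then $\int_0^\infty|C_1(k,t)|\,dt=\infty$ for a residual set of
$k\in\R^2$.
\end{corollary}

Proof: Let $\iota$ be the indicator function of the scatterers of one cell, and
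let $v(k)$ be the variance of its Fourier transform. Conditioning on the uniform
shift and using independence gives
\[
\|\xi\star\chi\|_2^2\geq(2\pi)^{-2}\int|\hat\xi(k)|^2v(k)\,dk .
\]
The function $v$ is real analytic and not identically zero. So $\sigma_\chi$
charges every nonempty open set, which excludes (\ref{e:gap}). If the gas is at
most diffusive, Thm.~\ref{th:tail} shows that each closed set
$\{k:\sup_{\zeta>0}\Re\hat C_1(k,\zeta)\leq K\}$ has empty interior. Every $k$
for which $C_1(k,\cdot)$ is integrable lies in one of these sets, with $K$ an
integer.

\section{Divergence at fourth order}
The failure of convergence leaves open whether the individual series in
(\ref{e:def}) converge. For independent and layered gases we can identify one
that does not.

Let $\ell$ be the total perimeter of the scatterers of a cell, and let $A$ be one
minus their total area. A bar denotes the average over one label. The mean free
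path formula reads $\la T\ra=\pi\bar A/\bar\ell$, so the bounded variable
\begin{equation}
Y=\pi A-\la T\ra\ell
\end{equation}
has mean zero. We call the gas {\em nondegenerate} if $\overline{Y^2}>0$. For
example, take any periodic table and add one more disc to each cell,
independently and with probability strictly between $0$ and $1$. The disc lowers
$A$ and raises $\ell$, so this gas is nondegenerate.

We also allow the particle to rest for a time $w\geq0$ at each collision. This
replaces $T$ by $T+w$ in (\ref{e:def}), and leaves $a$ and $\Delta T$ unchanged.
Whether $D^{(2)}$ exists, and whether it vanishes, does not depend on $w$.

\begin{theorem}\label{th:four}
Consider a nondegenerate independent or layered gas for which $D^{(2)}$ exists
and is not zero.

(i) For every $w$, and every real $k$ with $s_2(k)\neq0$,
\[
\lim_{n\to\infty}\frac1nq_{2,4}(k)=+\infty .
\]
In the layered case $q_{2,4}(k)\geq c\,n^{3/2}/\ln n$ for $n\geq2$, with $c>0$.

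(ii) The coefficient $D^{(4)}$ fails to exist for all $w\geq0$, with at most two
exceptions.
\end{theorem}

The idea is that the total flight time gives an estimate of a parameter in the
law of the labels. The accuracy of any such estimate is limited by the number of
labels that the particle has seen. This is the sequential Cram\'er--Rao
inequality of Wolfowitz~\cite{W}, and we derive the form we need. Let $R_n'$ be
the number of distinct sites to which the scatterers at collisions
$0,\ldots,n-1$ belong.

\begin{lemma}\label{l:CR}
For a nondegenerate independent or layered gas there is $c>0$ such that
$\la(S_n\Delta T)^2\ra\geq cn^2/\la R'_n\ra$ for all $n\geq1$.
\end{lemma}

Proof: We represent $\la\cdot\ra$ as the integral over the labels, and over the
collisions with the scatterers of cell $0$, divided by $2\bar\ell$. Given the
initial collision and the label at site $0$, the other labels are still
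independent and have their original law. Write $Y_j$ for the value of $Y$ at site
$j$. Let $\Lambda\ni0$ be a finite set of sites, containing all those within a
sufficiently large multiple of $n$ of the origin.

For small $\theta$, multiply the law of each label by $1+\theta Y$. This defines
another gas, whose averages we mark with $\theta$. We keep $\Delta T$ centred at
the original mean. Stationarity and the mean free path formula for the new gas
give
\[
\bar\ell_\theta\la S_n\Delta T\ra_\theta
=n\big(\pi\bar A_\theta-\la T\ra\bar\ell_\theta\big)=n\theta\,\overline{Y^2}.
\]
The first $n$ flights depend only on the labels in $\Lambda$. So the left hand
side equals $\bar\ell\,\la S_n\Delta T\prod_{j\in\Lambda}(1+\theta Y_j)\ra$.
Comparing coefficients of $\theta$,
\begin{equation}\label{e:score}
\Big\la S_n\Delta T\sum_{j\in\Lambda}Y_j\Big\ra=n\,\overline{Y^2}/\bar\ell .
\end{equation}

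Now reveal the labels one at a time, starting from the initial collision and the
label at site $0$. Before each of the $n$ flights, reveal in a fixed order all
unknown labels within a distance $L_0$ of the current site. By the finite horizon
condition, $L_0$ can be chosen so that these labels determine the flight. Let
$\Lambda'\subset\Lambda$ be the set revealed in this way. Then
$|\Lambda'|\leq CR_n'$.

Given the revealed data, which determine $S_n\Delta T$, the remaining labels have
their original law. Hence $\Lambda$ may be replaced by $\Lambda'$ in
(\ref{e:score}). Each newly revealed label also has its original law, given all
the earlier data. Hence $\sum_{j\in\Lambda'\setminus\{0\}}Y_j$ is a martingale
evaluated at a bounded stopping time, and its second moment is
$\overline{Y^2}\,\la|\Lambda'|-1\ra$. As $Y_0$ is bounded,
$\la(\sum_{j\in\Lambda'}Y_j)^2\ra\leq C'\la R_n'\ra$. The lemma follows from the
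Cauchy--Schwarz inequality in (\ref{e:score}).

\medskip
We now prove Thm.~\ref{th:four}. The existence of $D^{(2)}$ means that
$\la S_na\otimes S_na\ra/n$ has a limit $\Sigma$, and then
\begin{equation}\label{e:s2}
s_2(k)=-\frac{k\cdot\Sigma k}{2(\la T\ra+w)}.
\end{equation}
In particular (\ref{e:diff}) holds. Since $R'_n\leq R_n+1$, Lemmas~\ref{l:range}
and~\ref{l:CR} give
\begin{equation}\label{e:var}
\la(S_n\Delta T)^2\ra/n\to\infty .
\end{equation}
In the layered case $R'_n\leq C(1+\max_{j\leq n}|S_ja|)$. The bound
$\la|S_na|^2\ra\leq Cn$ and a dyadic decomposition of $[0,n]$ give
$\la\max_{j\leq n}|S_ja|^2\ra\leq Cn\ln^2n$. So
$\la(S_n\Delta T)^2\ra\geq cn^{3/2}/\ln n$.

By time reversal, every average of a monomial in $S_n\Delta T$ and $S_na$ which
is odd in $S_na$ vanishes. Thus $s_3=0$, and the terms of degree four are
\begin{align*}
q_{2,4}&=\tfrac12s_2^2\,\la(S_n\Delta T)^2\ra,\\
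q_{3,4}&=\tfrac12s_2\,\la(k\cdot S_na)^2S_n\Delta T\ra,\\
q_{4,4}&=\tfrac1{24}\big(\la(k\cdot S_na)^4\ra-3\la(k\cdot S_na)^2\ra^2\big).
\end{align*}
The other sign convention changes only the sign of $q_{3,4}$. The first line
proves (i).

For (ii), fix $k$ with $k\cdot\Sigma k\neq0$. The sum
$(q_{2,4}+q_{3,4}+q_{4,4})/n$ is a quadratic polynomial in $s_2$ whose
coefficients do not depend on $w$. By (\ref{e:s2}), distinct values of $w$ give
distinct values of $s_2$. If the sum were bounded in $n$ for three values of $w$,
interpolation would bound its leading coefficient. This contradicts
(\ref{e:var}), and completes the proof.

\section{Physical interpretation and remarks}
This section relates the theorems to the physics literature. The asymptotic laws
quoted here are predictions, and are not used above.

In a porous medium the density correlation is predicted to have an algebraic tail
governed by the structure factor of the free region~\cite{MSSL}. In the plane it
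should decay as $1/t$, and algebraic decay has been seen in simulations of
lattice Lorentz gases~\cite{LFH}. Theorem~\ref{th:tail} is a time integrated form
of this prediction. It shows that allowing nonanalytic terms in $s(k)$ cannot
repair the dispersion relation of a random gas. In the setting of
Cor.~\ref{c:iid}, a diffusing density fails to decay at any exponential rate for
a residual set of wave vectors.

The obstruction does not depend on describing convergence through a pole. Suppose
instead that for large $t$, and all unit vectors $e$, the $m$th cumulant of
$e\cdot X_t$ is bounded in absolute value by $m!\,C^mt$, and its variance is at
least $ct$. Then (\ref{e:diff}) holds, and summing the cumulant series gives
$|C_1(k,t)|\leq\exp(-c'|k|^2t)$ for small $k$ and large $t$. By
Thm.~\ref{th:tail}, $\sigma_\chi$ vanishes on a punctured neighbourhood of the
origin; such media are called {\em stealthy}. So these bounds fail for every gas
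in Cor.~\ref{c:iid}.

Both lower bounds are expressed through the range of the particle. A planar
random walk has range of order $n/\ln n$. With that value, Thm.~\ref{th:tail} and
Lemma~\ref{l:CR} would give $\ln(1/\zeta)$ and $n\ln n$. These are the rates
predicted in Ref.~\cite{EMDB}, and the second is also the variance of a random
walk in random scenery~\cite{B}. We have proved only that the range is $o(n)$, so
in the plane we obtain divergence without a rate. For tubes,
Thm.~\ref{th:four} reaches the predicted power $n^{3/2}$ up to a logarithm. In
three dimensions a diffusing particle should have linear range, and the method
would then give no divergence.

Theorem~\ref{th:four}(i) disproves, for the ordinary random gas with $w=0$, the
termwise convergence that Ref.~\cite{D} establishes for the periodic one. Part
(ii) shows that cancellation between the three terms can rescue $D^{(4)}$ for at
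most two residence times. We have not excluded that $w=0$ is one of them. Mode
coupling theory suggests that no such cancellation occurs, and we end with the
corresponding statement.

\begin{conjecture}
Under the hypotheses of Thm.~\ref{th:four}, $D^{(4)}$ does not exist for any
$w\geq0$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{B}E. Bolthausen. A central limit theorem for two-dimensional random
walks in random sceneries. {\em Ann. Probab.} {\bf 17} (1989) 108-115.
\bibitem{BSC}L. A. Bunimovich, Ya. G. Sinai and N. I. Chernov. Statistical
properties of two-dimensional hyperbolic billiards. {\em Russ. Math. Surv.}
{\bf 46} (1991) 47-106.
\bibitem{CL}G. Canestrari and M. Lenci. K-mixing for aperiodic Lorentz gases.
arXiv:2607.24498 (2026).
\bibitem{CD}N. I. Chernov and C. P. Dettmann. The existence of Burnett
coefficients in the periodic Lorentz gas. {\em Physica A} {\bf 279} (2000) 37-44.
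\bibitem{Co}J.-P. Conze. Sur un crit\`ere de r\'ecurrence en dimension 2 pour les
marches stationnaires, applications. {\em Ergod. Th. Dynam. Sys.} {\bf 19} (1999)
1233-1245.
\bibitem{DZ11}M. F. Demers and H.-K. Zhang. Spectral analysis of the transfer
operator for the Lorentz gas. {\em J. Mod. Dyn.} {\bf 5} (2011) 665-709.
\bibitem{DZ14}M. F. Demers and H.-K. Zhang. Spectral analysis of hyperbolic
systems with singularities. {\em Nonlinearity} {\bf 27} (2014) 379-433.
\bibitem{D}C. P. Dettmann. The Burnett expansion of the periodic Lorentz gas.
{\em Ergod. Th. Dynam. Sys.} {\bf 23} (2003) 481-491; arXiv:nlin/0003038.
\bibitem{DNP}D. Dolgopyat, P. N\'andori and F. P\`ene. Asymptotic expansion of
correlation functions for $\mathbb{Z}^d$ covers of hyperbolic flows.
arXiv:1908.11504.
\bibitem{EMDB}M. H. Ernst, J. Machta, J. R. Dorfman and H. van Beijeren. Long
time tails in stationary random media. I. Theory. {\em J. Stat. Phys.} {\bf 34}
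(1984) 477-495.
\bibitem{FP}K. Fernando and F. P\`ene. Expansions in the local and the central
limit theorems for dynamical systems. arXiv:2008.08726.
\bibitem{G}P. Gaspard. {\em Chaos, scattering and statistical mechanics.}
Cambridge University Press, 1998, Chapter 7.
\bibitem{HF}F. H\"ofling and T. Franosch. Crossover in the slow decay of dynamic
correlations in the Lorentz model. {\em Phys. Rev. Lett.} {\bf 98} (2007) 140601.
\bibitem{Le03}M. Lenci. Aperiodic Lorentz gas: recurrence and ergodicity.
{\em Ergod. Th. Dynam. Sys.} {\bf 23} (2003) 869-883.
\bibitem{Le06}M. Lenci. Typicality of recurrence for Lorentz gases.
{\em Ergod. Th. Dynam. Sys.} {\bf 26} (2006) 799-820.
\bibitem{L}H. A. Lorentz. The motion of electrons in metallic bodies.
{\em Proc. Amst. Acad.} {\bf 7} (1905) 438-453.
\bibitem{LFH}C. P. Lowe, D. Frenkel and M. A. van der Hoef. Deviations from
Fick's law in Lorentz gases. {\em J. Stat. Phys.} {\bf 87} (1997) 1229-1244.
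\bibitem{M}P. Mazur. Non-ergodicity of phase functions in certain systems.
{\em Physica} {\bf 43} (1969) 533-545.
\bibitem{MSSL}P. P. Mitra, P. N. Sen, L. M. Schwartz and P. Le Doussal. Diffusion
propagator as a probe of the structure of porous media. {\em Phys. Rev. Lett.}
{\bf 68} (1992) 3555-3558.
\bibitem{RY}L. Rey-Bellet and L.-S. Young. Large deviations in non-uniformly
hyperbolic dynamical systems. {\em Ergod. Th. Dynam. Sys.} {\bf 28} (2008)
587-612.
\bibitem{Sc}K. Schmidt. On joint recurrence. {\em C. R. Acad. Sci. Paris S\'er. I}
{\bf 327} (1998) 837-842.
\bibitem{vB}H. van Beijeren. Transport properties of stochastic Lorentz models.
{\em Rev. Mod. Phys.} {\bf 54} (1982) 195-234.
\bibitem{vBS}H. van Beijeren and H. Spohn. Transport properties of the
one-dimensional stochastic Lorentz model: I. Velocity autocorrelation function.
{\em J. Stat. Phys.} {\bf 31} (1983) 231-254.
\bibitem{W}J. Wolfowitz. The efficiency of sequential estimates and Wald's
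equation for sequential processes. {\em Ann. Math. Statist.} {\bf 18} (1947)
215-230.
\end{thebibliography}
\end{document}
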